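\documentclass[conference,a4paper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{cite}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{definition}{\bf Definition}
\newtheorem{remark}{\bf Remark}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\begin{document}

\title{Multiple-Insertion/Deletion Correcting Permutation Codes
Beyond the Gilbert--Varshamov Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The basic open question on codes correcting $t$ insertions and deletions is where
the optimal redundancy lies between the sphere-packing value $t\log_2 n$ and the
Gilbert--Varshamov value $2t\log_2 n$. We study it for permutation codes, that is,
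for codes in the Ulam metric. For all $2\le t<n$ we prove that there are $t$-ins/del
correcting permutation codes of length $n$ with redundancy at most
$\frac{39t+5}{20}\log_2 n+O(t\log t)$. The cost per error is thus a constant factor
below the Gilbert--Varshamov cost. The proof applies higher-order VT syndromes to
the locations of the symbols relative to a reference pattern, and takes a random
union of the resulting small codes. A conflict between two small codes can be
resolved from either side, so only the conflicts that are exceptional on both sides
have to be counted one by one.
\end{abstract}

\section{Introduction}\label{sec1}

Insertions and deletions (ins/del) destroy the alignment between the transmitted
and the received sequence. They occur in DNA storage and, for data represented by
permutations, in flash memories \cite{FSM}. The least redundancy needed to correct
$t$ of them has been sought since the 1960s.

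Levenshtein \cite{Lev66} showed that for binary codes and fixed $t$ it lies between
$t\log_2 n-O(1)$ and the Gilbert--Varshamov (GV) value $2t\log_2 n+O(1)$, and that
the Varshamov--Tenengolts (VT) codes attain the smaller value when $t=1$.
Higher-order VT syndromes led to $2$-ins/del correcting codes with redundancy
$7\log_2 n+o(\log n)$ \cite{SRB} and $4\log_2 n+O(\log\log n)$ \cite{GH}. Pi and
Zhang \cite{PZ} used them to correct two insertions, deletions or substitutions with
redundancy $6\log_2 n+O(1)$.

For general $t$, Alon \textit{et al.} \cite{ABGHK} enlarged the GV bound on the code
size by a logarithmic factor. En Gad \cite{EG} then lowered the coefficient $2t$ to
$2t-1$ over every fixed alphabet.

Permutation codes exhibit the same gap. Let $M(n,t)$ be the largest size of a
$t$-ins/del correcting code made of permutations of $n$ symbols. Levenshtein
\cite{Lev92} proved that $M(n,1)=(n-1)!$, and Farnoud \textit{et al.} \cite{FSM}
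proved that
\begin{equation*}
\frac{(n-t)!}{\binom{n}{t}}\le M(n,t)\le (n-t)!.
\end{equation*}
For fixed $t\ge2$, Wang \textit{et al.} \cite{WNCV} raised the lower bound to
$\Omega(n!\log n/n^{2t})$, and constructed decodable codes of size at least
$n!/(2n)^{3t-1}$.

\subsection{Our Contributions}\label{sec1.1}

We define a family of $t$-ins/del correcting permutation codes
(Theorem~\ref{t.code}) and prove that one of them has redundancy at most
$\frac{39t+5}{20}\log_2 n+O(t\log t)$, with an absolute implied constant
(Corollary~\ref{c.main}). For fixed $t\ge6$ this exceeds the GV bound on $M(n,t)$ by
a factor of order $n^{(t-5)/20}$. When $t\to\infty$ and $t=n^{o(1)}$, the redundancy
is at most $(1.95+o(1))t\log_2 n$.

We color the symbols and consider the permutations whose color word follows a fixed
skeleton, apart from sparse and well-separated defects. In such a permutation every
symbol has an address (Definition~\ref{d.ref}) that is mostly unaffected when other
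symbols move (Lemma~\ref{l.align}). Syndromes of the addresses therefore give small
codes. A typical error only adds further defects, so the neighborhoods of the words
of a small code overlap heavily, and many small codes can be combined.

Building a code from random translates of an independent set with a small
neighborhood is the generalized GV argument of Cullina \textit{et al.}
\cite[Cor.~2]{CDP}. We use a two-sided form of it, in which only the typical part of
the neighborhood has to be small. Reducing ins/del errors to Hamming errors by means
of a fixed pattern is in the spirit of synchronization strings \cite{HS}, and
separated errors are classified by local type in \cite{PZ}.

The result falls short of settling the question above. It leaves the coefficient
per error between $1$ and $1.95$. It concerns permutations and not binary words, it
does not cover substitutions, and it gives no efficient encoder.

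\subsection{Organization}\label{sec1.2}

Section~\ref{sec2} fixes notation and describes the reference patterns.
Section~\ref{sec3} states three estimates (Theorem~\ref{t.est}) and derives the codes
from them. Sections~\ref{sec4}--\ref{sec6} prove one estimate each, and
Section~\ref{sec7} closes with comments.

\section{Preliminaries}\label{sec2}

Let $[n]=\{1,\dots,n\}$, and let $S_n$ be the set of sequences $\bx=x_1\cdots x_n$
in which every symbol of $[n]$ occurs once. The Ulam distance $d(\bx,\bx')$ is $n$
minus the length of a longest common subsequence. A code $\mathcal C\subseteq S_n$ is
$t$-ins/del correcting if $d(\bx,\bx')>t$ for all distinct
$\bx,\bx'\in\mathcal C$. Its redundancy is $\log_2(n!/|\mathcal C|)$.

Throughout, $2\le t<n$. The letter $K$ stands for a factor of at most $t^{Ct}$,
where $C$ is an absolute constant that may change from one occurrence to the next.

\begin{definition}\label{d.move}
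A \emph{pattern} is a list $P=((p_1,q_1),\dots,(p_t,q_t))$ of $t$ \emph{moves}, in
which the \emph{sources} $p_i\in[n]$ are distinct and the \emph{targets} $q_i\in[n]$
are distinct. For a sequence $\bw$ of length $n$, the sequence $P(\bw)$ has $w_{p_i}$
at position $q_i$ for each $i$, and has the other letters of $\bw$, in their original
order, at the other positions. The pattern $\overline P$ is obtained by exchanging
$p_i$ and $q_i$ for every $i$.
\end{definition}

We have $\overline P(P(\bw))=\bw$, and $d(\bx,\bx')\le t$ if and only if
$\bx'=P(\bx)$ for some $P$. There are at most $n^{2t}$ patterns, so a greedy choice
gives redundancy at most $2t\log_2 n$.

We use the parameters
\begin{gather*}
L=10t,\qquad W=\lfloor n^{1/10}\rfloor,\qquad m=\lfloor n/W\rfloor,\\
j=\left\lceil \frac{9t-10}{20}\right\rceil,\qquad r=t+j,\qquad
h=\left\lceil \frac t4\right\rceil-1 .
\end{gather*}
If $W<8L$, then $2t\log_2 n=O(t\log t)$ and the greedy code already proves our main
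result. We therefore assume $W\ge 8L$. In particular $t\le m$ and $n/m\le 2W$.

Let $Q>2n+1$ be a prime, to be chosen in Section~\ref{sec3}. For
$\theta\in(\mathbb F_Q^{*})^n$ and $\be\in\mathbb F_Q^n$, collect the weighted VT
syndromes of orders $0,\dots,r-1$ in the vector
\begin{equation*}
\mathrm{Syn}_\theta(\be)=\Big(\sum_{u=1}^n \theta_u e_u u^{k}\Big)_{0\le k<r}
\in\mathbb F_Q^{\,r}.
\end{equation*}
The next lemma is a standard property of generalized Reed--Solomon codes.

\begin{lemma}\label{l.rs}
Let $\be\ne\mathbf 0$. If $\be$ has at most $r$ nonzero entries, then
$\mathrm{Syn}_\theta(\be)\neq\mathbf 0$. Otherwise, for uniformly random $\theta$,
the probability that $\mathrm{Syn}_\theta(\be)=\mathbf 0$ is at most $(Q-1)^{-r}$.
\end{lemma}

\begin{IEEEproof}
Any $r$ of the vectors $(u^k)_{0\le k<r}$ form an invertible Vandermonde matrix. This
gives the first claim. For the second, choose $r$ indices with $e_u\ne0$ and fix
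$\theta$ at all other indices. At most one choice of the remaining $r$ entries makes
the syndrome vanish.
\end{IEEEproof}

Let $\Gamma=\mathbb Z_{2L+1}\times[W]$ be the set of \emph{colors}. A
\emph{skeleton} is a sequence $\bc=(c_s)_{-2L\le s\le n+2L}$ of colors in which the
first component of $c_s$ is $s \bmod (2L+1)$. The second components are arbitrary.
Any $2L+1$ consecutive colors of a skeleton are distinct.

\begin{definition}\label{d.layout}
A \emph{layout} over a skeleton $\bc$ is a pair $(\ba,\bw)$ of sequences of equal
length, with \emph{steps} $a_i\in\{0,1,2\}$ of total sum $n$ and colors
$w_i\in\Gamma$. The \emph{level} of position $i$ is $s_i=a_1+\dots+a_i$. Position $i$
is a \emph{spike} if $a_i=0$, a \emph{skip} if $a_i=2$, and a \emph{defect} in either
case. We require the following.
\begin{enumerate}
\item Any two defects are at least $L$ positions apart.
\item If $i$ is not a spike, then $w_i=c_{s_i}$.
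\item If $i$ is a spike, then $w_i\ne c_s$ whenever $|s-s_i|\le L$.
\end{enumerate}
We write $\Omega_{\bc}(k,l)$ for the set of layouts with $k$ skips and $l$ spikes.
They have length $n-k+l$.
\end{definition}

For instance, disregarding the separation, the steps $(1,1,0,1,1,2,1)$ have levels
$(1,2,2,3,4,6,7)$, and the color word has the form $c_1c_2\,\kappa\,c_3c_4c_6c_7$. A
spike is a letter inserted into the skeleton, and a skip follows a deleted letter.
A position that is not a spike is said to \emph{occupy} its level.

Every spike has exactly $|\Gamma|-(2L+1)$ admissible colors. Hence the number
$\Omega=|\Omega_{\bc}(m,m)|$ does not depend on $\bc$. It is positive because
$2mL\le n$.

\begin{definition}\label{d.ref}
A \emph{reference} is a triple $R=(\bc,\chi,\theta)$ consisting of a skeleton, a
coloring $\chi:[n]\to\Gamma$ of the symbols, and $\theta\in(\mathbb F_Q^*)^n$. It
\emph{fits} $\bx\in S_n$ if $\chi(\bx)=\chi(x_1)\cdots\chi(x_n)$ is the color word of
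a layout in $\Omega_{\bc}(m,m)$. In that case the \emph{address} of the symbol $x_i$
is $2s_i+1$ if $i$ is a spike and $2s_i$ otherwise. Let
$\bv_R(\bx)\in\mathbb F_Q^n$ be the vector whose $u$-th entry is the address of the
symbol $u$, and put
$\sigma_R(\bx)=\mathrm{Syn}_\theta(\bv_R(\bx))$.
\end{definition}

Addresses increase strictly along $\bx$ and are less than $Q$, so $\bv_R(\bx)$
determines $\bx$. We transfer the words level, spike and occupy from positions to the
symbols standing there. The following lemma describes how levels can change.

\begin{lemma}\label{l.align}
Let $\bx,\bx'\in S_n$, and let $(\ba,\chi(\bx))$ and $(\ba',\chi(\bx'))$ belong to
$\Omega_{\bc}(m,m)$. Suppose that deleting a set $T$ of at most $t$ symbols from
$\bx$ and from $\bx'$ leaves the same sequence. Let $u\notin T$ have level $s$ in
$\bx$ and level $s'$ in $\bx'$.
\begin{enumerate}
\item Either $u$ is a spike in neither permutation and $s=s'$, or $u$ is a spike in
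both and $|s-s'|\le 2t+2$.
\item If $s\neq s'$, then some $b\in T$ is adjacent to $u$ in $\bx$ and occupies
there a level that is also occupied by a symbol of $T$ in $\bx'$.
\end{enumerate}
\end{lemma}

Lemma~\ref{l.align} is proved in the Appendix. We call a symbol $u\notin T$ with
$s\ne s'$ \emph{displaced}.

\begin{remark}\label{r.unique}
Taking $\bx=\bx'$ and $T=\varnothing$ shows that a color word belongs to at most one
layout in $\Omega_{\bc}(m,m)$. Thus addresses are well defined. For fixed $\bx$, the
map $\chi\mapsto\chi(\bx)$ is a bijection onto $\Gamma^n$. Consequently every $\bx$
is fitted by the same number $Z$ of references, namely $\Omega$ for each pair
$(\bc,\theta)$. In a uniformly random reference fitting $\bx$, the skeleton is
uniform, the layout is uniform in $\Omega_{\bc}(m,m)$, and $\theta$ is uniform and
independent of both.
\end{remark}

We next classify the ways in which a pattern can meet a layout. The $2t$ sources and
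targets of a pattern are its \emph{ends}. We list them in nondecreasing order,
breaking ties by a fixed rule.

\begin{definition}\label{d.good}
Let $(\ba,\bw)\in\Omega_{\bc}(m,m)$ and let $P$ be a pattern. Each end of $P$
receives the first of the following types that applies.
\begin{enumerate}
\item \emph{Crowded}: it is within distance $10L$ of $1$, of $n$, or of an earlier
end.
\item \emph{Near}: it is within distance $2L$ of a defect.
\item \emph{Camouflaged}: it is a target $q_i$, and $w_{p_i}=c_s$ for some $s$ with
$|s-s_{q_i}|\le 2L$.
\item \emph{Regular}: none of the above.
\end{enumerate}
The pattern is \emph{good} for the layout if at most $h$ of its ends are not
regular, and \emph{bad} otherwise.
\end{definition}

Let $\mathcal N_{\bc}\subseteq\Gamma^n$ be the set of all words $P(\bw)$ with
$(\ba,\bw)\in\Omega_{\bc}(m,m)$ and $P$ good for $(\ba,\bw)$. Let $\beta(P)$ be the
probability that $P$ is bad for a uniformly random layout in $\Omega_{\bc}(m,m)$ over
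a uniformly random skeleton. When $R$ fits $\bx$, we call $P$ good or bad for
$(\bx,R)$ according to the layout of $\chi(\bx)$.

\section{Main Results}\label{sec3}

\begin{theorem}\label{t.est}
The following estimates hold, with factors $K$ that do not depend on $Q$.
\begin{enumerate}
\item Let $R$ fit $\bx$. At most
\begin{equation}\label{e.1}
K\,m^{t}\,n^{t-j-1}
\end{equation}
permutations $\bx'$ are fitted by $R$, satisfy $d(\bx,\bx')\le t$, and have
$\bv_R(\bx')$ different from $\bv_R(\bx)$ in more than $r$ entries.
\item For every skeleton $\bc$,
\begin{equation}\label{e.2}
|\mathcal N_{\bc}|\le K\,W^{3t}\,(n/W^2)^{h}\,\Omega .
\end{equation}
\item Summing over all patterns,
\begin{equation}\label{e.3}
\sum_P\beta(P)\beta(\overline P)\le K\,n^{2t}\,W^{-2(h+1)} .
\end{equation}
\end{enumerate}
\end{theorem}

The three parts are proved in Sections~\ref{sec4}--\ref{sec6}. We first show how
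they produce a large code.

An \emph{item} is a pair $(\bx,R)$ in which $R$ fits $\bx$. A \emph{label} is a pair
$(R,\sigma)$ of a reference and a vector $\sigma\in\mathbb F_Q^{\,r}$. The label of
the item $(\bx,R)$ is $(R,\sigma_R(\bx))$.

\begin{theorem}\label{t.code}
Let $\mathcal A$ be any set of labels. Call an item $(\bx,R)$ \emph{kept} if its
label $\ell$ belongs to $\mathcal A$ and none of the following holds.
\begin{itemize}
\item[(a)] Another item $(\bx',R)$ has label $\ell$ and $d(\bx,\bx')\le t$.
\item[(b)] Some label $((\bc',\chi',\theta'),\sigma')\in\mathcal A\setminus\{\ell\}$
satisfies $\chi'(\bx)\in\mathcal N_{\bc'}$.
\item[(c)] There are a pattern $P$ that is bad for $(\bx,R)$ and an item
$(P(\bx),R')$, with label in $\mathcal A\setminus\{\ell\}$, for which $\overline P$
is bad.
\end{itemize}
Then the permutations of the kept items are distinct and form a $t$-ins/del
correcting code $\mathcal C_{\mathcal A}$.
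\end{theorem}

\begin{IEEEproof}
Suppose that $(\bx,R)$ and $(\bx',R')$ are distinct kept items with
$d(\bx,\bx')\le t$, where possibly $\bx=\bx'$. Write $R=(\bc,\chi,\theta)$ and
$\bx'=P(\bx)$. Their labels differ, since otherwise (a) holds. If $P$ is good for
$(\bx,R)$, then $\chi(\bx')=P(\chi(\bx))\in\mathcal N_{\bc}$, so (b) holds for
$(\bx',R')$. Likewise, if $\overline P$ is good for $(\bx',R')$, then (b) holds for
$(\bx,R)$. In the remaining case (c) holds for $(\bx,R)$. Each case is a
contradiction.
\end{IEEEproof}

\begin{corollary}\label{c.main}
For all $2\le t<n$ there is a $t$-ins/del correcting code in $S_n$ with redundancy
at most
\begin{equation*}
\frac{39t+5}{20}\log_2 n+O(t\log t),
\end{equation*}
where the implied constant is absolute.
\end{corollary}

\begin{IEEEproof}
As noted, we may assume $W\ge8L$. We have $m\le 2n^{9/10}$ and $2j+1\ge 9t/10$, so
the quantity \eqref{e.1} is at most $K_1n^{r}$ for some $K_1\le t^{Ct}$. Choose an
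integer $\Lambda=t^{O(1)}$ with $\Lambda\ge3$ and $\Lambda^t\ge 4K_1$. By Bertrand's
postulate we may take $Q$ with $\Lambda n<Q\le2\Lambda n$. Put
\begin{equation*}
D=\max\Big\{1,\ \frac{Q^r}{\Omega}\max_{\bc}|\mathcal N_{\bc}|,\
\sum_P\beta(P)\beta(\overline P)\Big\}.
\end{equation*}
Include every label in $\mathcal A$ independently with probability $\rho=1/(4DZ)$.

Fix $\bx$, choose $R$ uniformly among the $Z$ references fitting $\bx$, and condition
on the label of $(\bx,R)$ being in $\mathcal A$. This leaves the distribution of $R$
unchanged, and every other label is still present with probability $\rho$. We bound
the probabilities of (a)--(c), using Remark~\ref{r.unique}.

The addresses do not depend on $\theta$. By Lemma~\ref{l.rs} and \eqref{e.1}, event
(a) has probability at most $K_1n^r(Q-1)^{-r}\le1/4$.

At most $Z\max_{\bc}|\mathcal N_{\bc}|/\Omega$ references satisfy
$\chi'(\bx)\in\mathcal N_{\bc'}$, and each occurs in $Q^r$ labels. Hence (b) has
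probability at most $\rho ZD=1/4$.

A pattern $P$ is bad for $(\bx,R)$ with probability $\beta(P)$, and $\overline P$ is
bad for exactly $Z\beta(\overline P)$ items $(P(\bx),R')$. Hence (c) has probability
at most $\rho Z\sum_P\beta(P)\beta(\overline P)\le1/4$.

The expected number of kept items is therefore at least $n!\,Z\rho/4=n!/(16D)$. By
Theorem~\ref{t.code}, some $\mathcal C_{\mathcal A}$ has redundancy at most
$\log_2D+4$. Since $n^{1/10}/2\le W\le n^{1/10}$, estimates \eqref{e.2} and
\eqref{e.3} give
\begin{equation*}
D\le K\max\big\{n^{\,t+j+3t/10+4h/5},\ n^{\,2t-(h+1)/5}\big\}.
\end{equation*}
From $j\le(9t+9)/20$ and $h\le(t-1)/4$, the first exponent is at most $(39t+5)/20$.
From $h+1\ge t/4$, the second is at most $39t/20$.
\end{IEEEproof}

\section{Few Close Permutations Change Many Addresses}\label{sec4}

In this section we prove \eqref{e.1}. Let $\bx'$ be as in the statement, and choose a
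set $T$ of exactly $t$ symbols whose deletion from $\bx$ and $\bx'$ leaves the same
sequence. By Lemma~\ref{l.align}, a symbol outside $T$ changes its address only if it
is displaced. So at least $j+1$ symbols are displaced, and all of them are spikes.

The second part of Lemma~\ref{l.align} attaches to each displaced symbol a neighbor
in $T$. These neighbors are distinct, because spikes are at least $L$ positions
apart. Let $B\subseteq T$ consist of $j+1$ of them, and let $\alpha$ be the number of
spikes of $\bx$ in $T$. We fix $\alpha$, at the cost of a factor $t+1$, and count in
two steps.

\subsection{The Symbols That Move}

There are at most $m^{\alpha}$ choices for the spikes in $T$, at most $(2m)^{j+1}$
choices for $B$, and at most $n^{t-\alpha-j-1}$ choices for the other symbols of $T$.

\subsection{The New Addresses}

Every displaced symbol is adjacent in $\bx$ to a symbol of $T$, and its level changes
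by at most $2t+2$. This leaves at most $(4t+5)^{2t}\le K$ choices for the addresses
of all symbols outside $T$.

Both layouts have $m$ spikes, and they have the same spikes outside $T$. Thus exactly
$\alpha$ symbols of $T$ are spikes of $\bx'$, and their levels can be chosen in at
most $(n+1)^\alpha$ ways.

The other $t-\alpha$ symbols of $T$ occupy levels of $\bx'$ that are not occupied by
symbols outside $T$. There are at most $m+t$ such levels. The $j+1$ levels occupied by
$B$ in $\bx$ must be used, so the set of levels can be chosen in at most
$(2m)^{t-\alpha-j-1}$ ways. Finally, the $t$ addresses can be assigned to the symbols
of $T$ in at most $t!$ ways.

The addresses determine $\bx'$. The number of possible $\bx'$ is therefore at most
\begin{equation*}
K\,m^{\alpha+j+1}\,n^{t-\alpha-j-1}\cdot n^{\alpha}\,m^{t-\alpha-j-1}
=K\,m^t\,n^{t-j-1},
\end{equation*}
which proves \eqref{e.1}.

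\section{Good Patterns Reach Few Color Words}\label{sec5}

In this section we fix $\bc$ and prove \eqref{e.2}. Let $P$ be good for
$(\ba,\bw)\in\Omega_{\bc}(m,m)$. We regard $P(\bw)$ as the result of $2t$ edits of
$\bw$. Each source $p_i$ deletes a letter. Each target $q_i$ inserts the color
$w_{p_i}$ in the gap after position $g_i$ of $\bw$, where $g_i$ is the original
position of the last unmoved letter before position $q_i$ of $P(\bw)$, or $0$ if
there is none. Then $|g_i-q_i|\le t$.

Let $k$ and $l$ be the numbers of regular sources and regular targets, so that
$(t-k)+(t-l)\le h$. We perform the regular edits first. Table~\ref{table1}
summarizes the counting in this section and the next.

\begin{table}[htbp]
\caption{Contribution of One End, up to Factors $t^{O(1)}$}
\label{table1}
\centering
\begin{tabular}{|l|c|c|}
\hline
Type of end & Factor in $|\mathcal N_{\bc}|/\Omega$ & Frequency\\
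\hline
Regular source & $W$ & $1$\\
Regular target & $W^2$ & $1$\\
Near source & $n/W$ & $1/W$\\
Near or camouflaged target & $n$ & $1/W$\\
Crowded source & $n/W$ & $1/n$\\
Crowded target & $n$ & $1/n$\\
\hline
\end{tabular}
\end{table}

\subsection{Regular Ends}

\begin{lemma}\label{l.absorb}
The regular edits turn $\bw$ into the color word $\bw^+$ of a layout in
$\Omega_{\bc}(m+k,m+l)$. In this layout the letters inherited from $\bw$ keep their
levels, and the old defects remain defects.
\end{lemma}

\begin{IEEEproof}
At a regular source $p$ we have $p<n$ and $a_p=a_{p+1}=1$. Remove position $p$ and
give the next position the step $2$. At a regular target $q_i$, give the inserted
letter the step $0$. Neither operation changes the level of another letter or the sum
of the steps.

There is no defect within distance $2L$ of a regular target $q_i$, so the level
$s_{g_i}$ of the new spike is within $t$ of $s_{q_i}$. As $q_i$ is not camouflaged,
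the third condition of Definition~\ref{d.layout} holds.

Regular ends are more than $10L$ apart, and more than $2L$ from the old defects. Each
new defect is created within distance $t+1$ of its end, and the deletions shorten any
distance by at most $t$. Since $L=10t$, all defects remain at least $L$ apart.
\end{IEEEproof}

\begin{lemma}\label{l.layers}
For $0\le k,l\le t$, we have $|\Omega_{\bc}(m+k,m+l)|\le K\,W^{k+2l}\,\Omega$.
\end{lemma}

\begin{IEEEproof}
Restoring the missing skeleton letter before a skip gives a layout with one skip
fewer. Removing a spike gives a layout with one spike fewer, because the defects on
its two sides remain at least $2L-1$ apart. All words involved have at most $2n$
positions and gaps. For $k',l'\in\{m,\dots,m+t\}$, double counting gives
\begin{align*}
(k'+1)\,|\Omega_{\bc}(k'+1,l')|&\le 2n\,|\Omega_{\bc}(k',l')|,\\
(l'+1)\,|\Omega_{\bc}(k',l'+1)|&\le 2n|\Gamma|\,|\Omega_{\bc}(k',l')|.
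\end{align*}
Now use $n/m\le 2W$ and $|\Gamma|=(2L+1)W$.
\end{IEEEproof}

\subsection{The Remaining Ends}

Fix $k$, $l$ and the layout of $\bw^+$. The word $P(\bw)$ is obtained from $\bw^+$ by
$t-k$ deletions and $t-l$ insertions. At the cost of a factor $K$, fix the order,
kinds and types of the corresponding ends, and the order of letters inserted in a
common gap. Then choose the sites of the edits in $\bw^+$, in the order of their ends.

The site of a crowded or near end is within distance $11L$ of a defect of $\bw^+$, of
a site already chosen, or of an extremity of $\bw^+$. Here we use that every regular
end has left a defect. This gives $O(Lm)$ choices for a deletion and
$O(Lm|\Gamma|)=O(L^2n)$ choices for an insertion.

For a camouflaged target there are at most $2n$ choices of the gap. The inserted
color is $c_s$ for some $s$ within $3L$ of the level of the letter before that gap.
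This gives $O(Ln)$ choices.

Summing over the admissible pairs $(k,l)$ and using $m\le n/W$, we obtain
\begin{align*}
\frac{|\mathcal N_{\bc}|}{\Omega}
&\le K\sum_{k,l}W^{k+2l}\,(n/W)^{t-k}\,n^{t-l}\\
&=K\sum_{k,l}W^{3t}\,(n/W^2)^{(t-k)+(t-l)}\\
&\le K\,W^{3t}\,(n/W^2)^h,
\end{align*}
which proves \eqref{e.2}.

\section{Few Patterns Are Bad on Both Sides}\label{sec6}

In this section we prove \eqref{e.3}. Let $f(P)$ be the number of crowded ends of
$P$. It depends only on the multiset of ends, so $f(\overline P)=f(P)$. Choosing the
ends in order, with $O(L)$ possibilities for each crowded one, shows that at most
$Kn^{2t-f}$ patterns have $f(P)=f$.

Fix $P$ and write $f=f(P)$. Call a move \emph{isolated} if both of its ends are at
distance more than $10L$ from $1$, from $n$ and from all other ends. An end violating
this condition is crowded or is immediately followed by a crowded end. Hence at most
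$2f$ moves are not isolated, and they have at most $4f$ ends.

We draw the skeleton and the layout as in the definition of $\beta$. Every admissible
step sequence has the same number of color words over every skeleton. Therefore $\bc$
and $\ba$ are independent and uniform, and given both, the spike colors are
independent and uniform among the admissible colors. The set of defects is uniform
among the $2m$-subsets of $[n]$ with pairwise distances at least $L$.

\subsection{Near Ends}

\begin{lemma}\label{l.near}
Let $A$ be a set of ends of isolated moves. The probability that each of them is
within distance $2L$ of a defect is at most $KW^{-|A|}$.
\end{lemma}

\begin{IEEEproof}
Let $N_i$ be the number of $i$-subsets of $[n]$ with pairwise distances at least $L$.
For $i<2m$, each such subset can be extended by at least $n-4Lm\ge n/2$ points. Thus
$N_{i+1}\ge N_i\,n/(4m)$. The probability that $|A|$ given positions are all defects
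is consequently at most
\begin{equation*}
N_{2m-|A|}/N_{2m}\le(4/W)^{|A|}.
\end{equation*}
The intervals of radius $2L$ around the ends in $A$ are disjoint. A union bound over
the $(4L+1)^{|A|}$ ways to choose one position in each completes the proof.
\end{IEEEproof}

\subsection{Camouflaged Ends}

\begin{lemma}\label{l.cam}
Let $B$ be a set of targets of isolated moves. Conditionally on any $\ba$, the
probability that all of them are camouflaged is at most $KW^{-|B|}$.
\end{lemma}

\begin{IEEEproof}
No two consecutive steps are $0$. So the levels of positions more than $10L$ apart
differ by at least $5L$. For $q_i\in B$, let $J_i$ be the interval of radius $2L$
around $s_{q_i}$. These intervals are pairwise disjoint. They are also disjoint from
the intervals of radius $L$ around the levels of the sources of all isolated moves.

Whether or not $p_i$ is a spike, the conditional law of $w_{p_i}$ given $\bc$ depends
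only on the colors $c_s$ with $|s-s_{p_i}|\le L$. The colors $w_{p_i}$ with
$q_i\in B$ are therefore jointly independent of the skeleton on the intervals $J_i$.
Condition on these colors. The second components of the skeleton on the $J_i$ are
still independent and uniform in $[W]$. So the probability that $w_{p_i}$ occurs on
$J_i$ for every $q_i\in B$ is at most $((4L+1)/W)^{|B|}$.
\end{IEEEproof}

\subsection{Summation over Patterns}

Suppose $h+1-4f\ge1$. If $P$ is bad, then among the ends of isolated moves there are a
set $A$ of near ends and a set $B$ of camouflaged targets with $|A|+|B|=h+1-4f$.
There are at most $3^{2t}$ possible pairs $(A,B)$. Lemmas~\ref{l.near}
and~\ref{l.cam} give
\begin{equation*}
\beta(P)\le K\,W^{4f-h-1}.
\end{equation*}
This bound is trivial when $h+1-4f\le0$, and it applies to $\overline P$ with the
same $f$. Since $W^8\le n$,
\begin{align*}
\sum_P\beta(P)\beta(\overline P)
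&\le K\sum_{f=0}^{2t}n^{2t-f}\,W^{8f-2(h+1)}\\
&\le K\,n^{2t}\,W^{-2(h+1)} .
\end{align*}
This proves \eqref{e.3} and completes the proof of Theorem~\ref{t.est}.

\section{Conclusion}\label{sec7}

Permutation codes can correct $t$ insertions and deletions at a cost of about
$1.95\log_2 n$ bits per error, against $2\log_2 n$ for the GV bound. Of the
coefficient $1.95$, the amount $1$ pays for the addresses of the moved symbols,
$0.45$ for displaced spikes, $0.3$ for new defects, and $0.2$ for the ends that are
not regular. Only the first amount is required by sphere packing. We do not know
whether the other three can be removed.

\appendix[Proof of Lemma \ref{l.align}]

Let $u_1,u_2,\dots$ be the symbols outside $T$ in their common order. Let $\delta_i$
be the level of $u_i$ in $\bx'$ minus its level in $\bx$. Call $u_i$ \emph{aligned}
if it is a spike in neither permutation and $\delta_i=0$. We add an aligned dummy
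symbol $u_0$ at position $0$ and level $0$.

\textit{Part 1.} In each permutation, $u_{i-1}$ and $u_i$ are at most $t+1$ positions
apart. The level therefore increases between them by an amount in $[0,2t+2]$, and
$|\delta_i-\delta_{i-1}|\le2t+2$. We prove by induction that either $u_i$ is aligned,
or $u_i$ is a spike in both permutations and $u_{i-1}$ is aligned. This implies
Part~1.

By the induction hypothesis $|\delta_{i-1}|\le2t+2$, so $|\delta_i|\le4t+4\le L$. Let
$s$ and $s'$ be the two levels of $u_i$. There are three cases.
\begin{itemize}
\item If $u_i$ is a spike in neither permutation, then $c_s=\chi(u_i)=c_{s'}$. Nearby
skeleton colors are distinct, so $s=s'$.
\item If $u_i$ is a spike in exactly one, say in $\bx$, then its color is $c_{s'}$
with $|s-s'|\le L$. This contradicts Definition~\ref{d.layout}.
\item If $u_i$ is a spike in both, then $u_{i-1}$ is not a spike, as it is fewer than
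$L$ positions away. So $u_{i-1}$ is aligned.
\end{itemize}

\textit{Part 2.} By Part~1, $u$ is a spike in both permutations and
$|s-s'|\le2t+2$. In each permutation, all other positions at distance less than $L$
from $u$ have step $1$, and the steps sum to $n$. Hence every level in $[n]$ within
distance $2t+2$ of $s'$ is occupied in $\bx'$.

Suppose $s'>s$. Then $s<n$, so $u$ is immediately followed in $\bx$ by a symbol $b$
occupying the level $z=s+1$. In $\bx'$ the level $z\le s'$ is occupied by a symbol
$b'$ that precedes $u$.

Suppose $s'<s$. Then $s\ge1$, so $u$ is immediately preceded in $\bx$ by a symbol $b$
occupying the level $z=s$. In $\bx'$ the level $z>s'$ is occupied by a symbol $b'$
that follows $u$.

In either case, if $b$ or $b'$ were outside $T$, then by Part~1 it would occupy the
level $z$ in both permutations, so $b=b'$. Two symbols outside $T$, namely $u$ and
$b$, would then appear in opposite orders in $\bx$ and $\bx'$, which is impossible.
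Hence $b,b'\in T$. \hfill$\blacksquare$

\end{document}
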